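\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal O}
\newcommand{\JJ}{\mathcal J}
\newcommand{\GG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mult}{mult}

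\title{On the Minimal Model Program for non-K\"ahler 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a fibration of an analytic subset of a log canonical complex space, along which $-(K_X+\Delta)$ is nef, extends to a contraction of the ambient space. We then treat pseudo-effective klt pairs on any compact complex 3-fold that dominates a surface. We show that they have a model on which the log canonical class is non-negative on all curves, and that surfaces of class VII are the only obstruction to its nefness. No K\"ahler hypothesis is made.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The minimal model program for compact K\"ahler 3-folds was developed in \cite{HP16}, \cite{CHP16}, \cite{DO24} and \cite{DH23}, among other papers. The approach of Das and Hacon rests on an extension theorem \cite[Theorem 1.1]{DH23}. It says that if $(X,S+B)$ is a $\Q$-factorial compact K\"ahler plt pair and $\pi:S\to T$ is a contraction for which $-(K_X+S+B)|_S$ and $-S|_S$ are relatively ample, then $\pi$ extends to a contraction of $X$. Since then, Hacon and Xie \cite{HX26} have established the K\"ahler program for big pairs in all dimensions, and Hacon and Wang \cite{HW26} have obtained minimal models of klt pairs without bigness; see also \cite{HL26}. Varieties in Fujiki's class $\mathcal C$ are studied in \cite{HLX26}.

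All of these minimal model theorems need a K\"ahler class on some model. The theory of compact complex surfaces needs none. In dimension 3, the classical results without a K\"ahler hypothesis concern semistable degenerations of surfaces with trivial canonical bundle. Kulikov \cite{Kul77} and Persson--Pinkham \cite{PP81} found minimal models when the components are algebraic, and Nishiguchi \cite{Nis88} showed that components of class VII can prevent this.

Our aim is to construct contractions and minimal models outside class $\mathcal C$. The first result is a necessary and sufficient form of the extension theorem, in every dimension.

\begin{theorem}\label{t-ext}
Let $(X,\Delta)$ be a log canonical pair, where $X$ is any normal complex space. Let $S\subset X$ be a nowhere dense closed analytic subset, and $\pi:S\to T$ a proper continuous map to a complex space which is holomorphic on the normalization of $S$. Assume that $(K_X+\Delta)\cdot C\leq 0$ for every curve $C$ contracted by $\pi$. Then the following are equivalent.
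\begin{enumerate}
\item There is a proper bimeromorphic morphism $p:X\to Z$ onto a normal complex space whose fibers are the points of $X\setminus S$ and the connected components of the fibers of $\pi$.
\item Near each connected component $F$ of a fiber of $\pi$, the set $S$ is the zero set of a coherent ideal whose blow-up $\nu$ has $\OO(1)$ ample on $\nu^{-1}(F)$.
\end{enumerate}
In particular, $p$ exists if $S$ is the support of an effective $\Q$-Cartier divisor $D$ such that $-D$ is ample on the fibers of $\pi$.
\end{theorem}

Thus $S$ may be reducible, non-normal, of any codimension, and unrelated to the boundary, and $-(K_X+\Delta)$ need only be nef along $\pi$. As in \cite{DH23}, we extend $\pi$ to thickenings of $S$ and apply Fujiki's theorem. The idea of using the thickenings defined by successive multiplier ideals appears in the proof of \cite[Theorem 1.6]{HX26}, which concerns nef adjoint classes on compact K\"ahler spaces.

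We now turn to 3-folds, by which we mean normal compact complex varieties of dimension 3. If $K_X+B$ is pseudo-effective, we write $N(K_X+B)$ for the negative part of its Boucksom--Zariski decomposition. Flips can be performed on any 3-fold, one curve at a time, with no extremality condition.

\begin{theorem}\label{t-flip}
Let $(X,B)$ be a $\Q$-factorial klt 3-fold pair with $K_X+B$ pseudo-effective, and let $C$ be a curve with $(K_X+B)\cdot C<0$. Then either $C$ is the exceptional locus of a flipping contraction, whose flip exists, or $C$ lies in a uniruled component of $N(K_X+B)$ on which $K_X+B$ is not pseudo-effective.
\end{theorem}

A \emph{numerical minimal model} of a klt pair $(X,B)$ is a bimeromorphic map $\phi:X\dashrightarrow X'$ extracting no divisor, such that $(X',B'=\phi_*B)$ is $\Q$-factorial and klt, the discrepancy of every contracted divisor increases strictly, and $(K_{X'}+B')\cdot C\geq0$ for every curve $C\subset X'$. It is a \emph{minimal model} if $K_{X'}+B'$ is nef in the analytic sense. The following is our counterpart of \cite[Theorem 1.4]{DH23}.

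\begin{theorem}\label{t-mm}
Let $X$ be a 3-fold with a dominant meromorphic map to a compact complex surface, for instance any 3-fold of algebraic dimension at least $2$. Then every klt pair $(X,B)$ with $K_X+B$ pseudo-effective has a numerical minimal model. It is obtained from a resolution of $X$ by finitely many flips and divisorial contractions.
\end{theorem}

Neither the surface nor the map is assumed to be K\"ahler. For every 3-fold we can decide whether such a model is nef.

\begin{theorem}\label{t-nef}
Let $(X,B)$ be a klt 3-fold pair with $K_X+B$ pseudo-effective. A numerical minimal model of $(X,B)$ is a minimal model if and only if no component of $N(K_X+B)$ is of class VII.
\end{theorem}

So, in Theorem \ref{t-mm}, a minimal model exists if and only if the negative part contains no surface of class VII.

\begin{remark}
The obstruction in Theorem \ref{t-nef} does occur (Example \ref{e-hopf}), and Theorem \ref{t-mm} is false in dimension 4 (Example \ref{e-four}). One would like to have Theorem \ref{t-mm} for all 3-folds. We do not prove this. Theorem \ref{t-run} reduces it to finding compatible ample classes on the uniruled components of the negative part, and this is the only place where we use the map to a surface.
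\end{remark}

Section \ref{s-prelim} collects the background, including termination of flips. Theorem \ref{t-ext} is proved in Section \ref{s-ext}. In Section \ref{s-steps} we construct the steps of the program and prove Theorem \ref{t-flip}. Section \ref{s-mm} contains the proofs of Theorems \ref{t-mm} and \ref{t-nef}, and the examples.

\section{Preliminaries}\label{s-prelim}

Complex spaces are Hausdorff and second countable. A pair $(X,\Delta)$ consists of a normal space and an effective $\Q$-divisor such that $K_X+\Delta$ is a $\Q$-line bundle. For singularities of pairs and the negativity lemma see \cite{KM98} and \cite{Fuj22a}. A compact variety is \emph{$\Q$-factorial} if $K_X$ is a $\Q$-line bundle and every prime divisor is $\Q$-Cartier. Curves are compact and irreducible unless stated otherwise.

For a compact irreducible surface $S$, we denote by $S^\nu$ its normalization and by $\tilde S$ the minimal resolution of $S^\nu$. If $\kappa(\tilde S)=-\infty$, we say that $S$ is \emph{uniruled} when $\tilde S$ is projective, and \emph{of class VII} otherwise.

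We use Hironaka's flattening theorem and Chow lemma \cite{Hir75}. In particular, over a neighborhood of a compact set, a proper bimeromorphic morphism is dominated by the blow-up of an ideal which is trivial where the morphism is an isomorphism. We also need the following two results.

\begin{theorem}[{\cite[Theorem 2]{Fuj75}}]\label{t-fujiki}
Let $A$ be an effective Cartier divisor on a reduced complex space $X$, and $a:A\to A'$ a proper surjective morphism. If $\OO_A(-A)$ is $a$-ample and $R^1a_*\OO_A(-nA)=0$ for all $n>0$, then there is a proper morphism $X\to X'$ which induces $a$ on $A$ and maps $X\setminus A$ isomorphically onto $X'\setminus A'$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{Fuj22b}}]\label{t-van}
Let $(V,\Theta)$ be an analytic simple normal crossing pair, where $\Theta$ is a boundary with finitely many components. Let $f:V\to Y$ be projective, and $M$ a line bundle with $M-(K_V+\Theta)\sim_\Q f^*H$.
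\begin{enumerate}
\item Every associated subvariety of $R^qf_*M$ is the image of a stratum of $(V,\Theta)$.
\item If $g:Y\to Z$ is projective and $H$ is $g$-ample, then $R^ig_*R^qf_*M=0$ for $i>0$.
\end{enumerate}
\end{theorem}

\subsection{The negative part}
Let $W$ be any compact complex manifold, with a Hermitian form $\omega$. An $\R$-line bundle $L$ is \emph{pseudo-effective} if it has a singular metric with semipositive curvature. It is \emph{nef} if for every $\epsilon>0$ it has a smooth metric with curvature $\geq-\epsilon\omega$. On a normal variety these notions are defined by pulling back to a resolution.

If $L$ is pseudo-effective, Boucksom \cite[\S3]{Bou04} defines an effective $\R$-divisor $N(L)$. Its coefficient along $D$ is the limit, as $\epsilon\to0$, of the least generic Lelong number along $D$ of a metric with curvature $\geq-\epsilon\omega$. The class $L-N(L)$ is modified nef, and $N(L)\leq E$ whenever $E\geq0$ and $L-E$ is nef. The \emph{non-nef locus} is the set of points where the analogous limit is positive. By P\u{a}un's criterion \cite[Proposition 3.4]{Bou04}, $L$ is nef if its restriction to every irreducible analytic subset of the non-nef locus is nef.

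On a smooth compact surface this has the following consequences.
\begin{itemize}
\item[(S1)] A pseudo-effective class which is non-negative on all curves is nef. In particular $L-N(L)$ is nef.
\item[(S2)] A finite set of curves which is not negative definite supports a nonzero effective nef divisor. This follows from the Perron--Frobenius theorem and (S1).
\item[(S3)] The components of $N(L)$ are negative definite. Otherwise, by (S2), we could decrease $N(L)$ while keeping $L-N(L)$ nef.
\end{itemize}

\begin{definition}
An $\R$-line bundle $P$ on a 3-fold $(X,\omega)$ is \emph{movable} if for every $\epsilon>0$ it has a continuous metric with curvature $\geq-\epsilon\omega$ outside an analytic set $\Sigma_\epsilon$ of dimension $\leq1$.
\end{definition}

Since $X$ is normal, the local weights extend across $\Sigma_\epsilon$ as quasi-psh functions. Adding a small multiple of a quasi-psh function with logarithmic poles, we may assume that they tend to $-\infty$ along $\Sigma_\epsilon$. Restricting these metrics shows that $P|_{\tilde S}$ is pseudo-effective for every surface $S\subset X$. On a smooth 3-fold, modified nef classes are movable by Demailly's regularization theorem; see \cite[\S2]{Bou04}.

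\begin{lemma}\label{l-mov}
Let $\mu:W\dashrightarrow X$ be a bimeromorphic map of 3-folds which extracts no divisor.
\begin{enumerate}
\item If $P$ is movable on $W$ and $\mu_*P$ is an $\R$-line bundle, then $\mu_*P$ is movable.
\item If $\mu$ is a resolution, $L$ is pseudo-effective on $X$ and $E\geq0$ is $\mu$-exceptional, then $N(\mu^*L+E)=N(\mu^*L)+E$. The divisor $N(L):=\mu_*N(\mu^*L)$ does not depend on $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Resolve $\mu^{-1}$ by blowing up an ideal whose zero set $\Sigma$ has dimension $\leq1$. A relatively positive metric on $\OO(1)$ gives a smooth function $\psi$ on $X\setminus\Sigma$, with logarithmic poles, such that $\omega_W\leq c\,\omega_X+dd^c\psi$ there, for some constant $c$. Adding $\epsilon\psi$ to the weights of a metric with curvature $\geq-\epsilon\omega_W$ gives a metric with curvature $\geq-c\epsilon\,\omega_X$ outside a set of dimension $\leq1$ in $X$. This proves (1).

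Apply this to a metric on $\mu^*L+E$. The resulting metric on $L$ extends over $X$, and its pull-back to any resolution has curvature bounded below by $-O(\epsilon)$. Its Lelong number along a divisor $D\subset W$ is the original one, minus $\mult_DE$, plus $O(\epsilon)$. This gives the independence of $\mu$ and the inequality $N(\mu^*L)+E\leq N(\mu^*L+E)$. The opposite inequality is clear.
\end{proof}

\subsection{Steps of the program}
Let $(X,B)$ be a $\Q$-factorial klt 3-fold pair. Let $f:X\to Z$ be a bimeromorphic morphism onto a normal variety such that $-(K_X+B)$ is $f$-ample and all contracted curves are numerically proportional with respect to line bundles on $X$. We call $f$ a \emph{divisorial contraction} if its exceptional locus is a prime divisor, and a \emph{flipping contraction} if that locus has dimension 1.

A line bundle which is numerically $f$-trivial descends to $Z$, by the relative base point free theorem \cite[\S4]{Nak87}. The flip of a flipping contraction exists by \cite[Theorem 1.3]{DHP24} or \cite[Theorem 1.8]{Fuj22a}. Both statements are local over $Z$. As usual, it follows that the output $(X^+,B^+)$ of either step is $\Q$-factorial and klt.

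The next theorem is due to Kawamata \cite{Kaw92} in the algebraic case. It is stated for K\"ahler spaces in \cite[Theorem 3.3]{DO24} and for class $\mathcal C$ in \cite{DH23}. We recall his argument, to show that compactness is enough.

\begin{theorem}\label{t-term}
There is no infinite sequence of flips $(X_i,B_i)\dashrightarrow(X_{i+1},B_{i+1})$ of $\Q$-factorial klt 3-fold pairs.
\end{theorem}

\begin{proof}
For terminal pairs this is \cite[Theorem 6.17]{KM98}, whose proof is a count of discrepancies and of classes of curves in $H_2$ of the boundary components, valid on compact analytic spaces. We also use the program for projective morphisms of compact varieties \cite[Theorem 1.4]{DHP24}, and the crepant extractions that it provides.

The set $\mathcal E$ of exceptional divisors with discrepancy $\leq0$ is finite, and we may assume that it does not depend on $i$. Discrepancies do not decrease under flips. So there is a $\delta>0$, independent of $i$, such that all discrepancies are $\geq-1+\delta$, and those of exceptional divisors outside $\mathcal E$ are $\geq\delta$.

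We claim that for any $\Q$-factorial pair $(X,B)$ with these two properties there is an integer $r$, depending only on $\delta$ and $\#\mathcal E$, such that $rD$ is Cartier whenever $D$ is $K_X$ or a Weil divisor. If $\mathcal E=\emptyset$, then $X$ is terminal. A point of index $n>1$ has a divisor of discrepancy $1/n$ over it \cite{Kaw93}, so $n\leq1/\delta$. At that point $nD$ is Cartier \cite[Corollary 5.2]{Kaw88}.

Otherwise let $g:Y\to X$ be the $\Q$-factorial extraction of one $E\in\mathcal E$, with $-E$ being $g$-ample. By induction the claim holds for the crepant pair on $Y$, with an integer $r'$. Let $a\geq\delta$ be the log discrepancy of $E$. By adjunction, $aE|_{\tilde E}$ is the sum of $K_{\tilde E}$ and an effective divisor. Hence $\tilde E$ is covered by $g$-contracted rational curves $C$ with $-K_{\tilde E}\cdot C\leq3$, and so $0<-E\cdot C\leq3/\delta$. Write $g^*D=D_Y+bE$. Then $b=-(D_Y\cdot C)/(E\cdot C)$ has denominator at most $3r'/\delta$. So a bounded multiple of $g^*D$ is Cartier, and it descends to $X$. This proves the claim.

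The discrepancies of the members of $\mathcal E$ therefore lie in a finite set, and we may assume that they do not depend on $i$. Let $Y_i\to X_i$ be a $\Q$-factorial crepant extraction of $\mathcal E$, and run the program on $Y_i$ over the base of the $i$-th flip. It takes at least one step and contracts no divisor, so it ends with such an extraction $Y_{i+1}\to X_{i+1}$. We get an infinite sequence of flips of terminal pairs, which is impossible.
\end{proof}

\section{Blowing down log canonical spaces}\label{s-ext}

\begin{proof}[Proof of Theorem \ref{t-ext}]
Assume (1). Near $p(F)$ choose an ideal $\mathfrak a$ with zero set $p(S)$ whose blow-up dominates $X$. This blow-up is also the blow-up of $\mathfrak a\OO_X$, and $\OO(1)$ is ample over $Z$. This gives (2).

Assume (2). The map $p$ is determined by its fibers, and $\OO_Z=p_*\OO_X$. So it suffices to construct $p$ near one component $F$. The graph of $\pi$ is analytic. Hence, if a normal space or a simple normal crossing divisor maps holomorphically to $S$, then the induced map to $T$ is holomorphic.

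Let $\nu:X'\to X$ be the normalized blow-up of the given ideal, and write $\OO(1)=\OO_{X'}(-E)$. Shrinking $X$ and $T$, we may assume that $T$ is Stein and that $-E$ is ample on the preimage of every fiber of $\pi$. We may also assume that there is a projective resolution $\rho:W\to X'$ with the following property. Put $\mu=\nu\rho$, $G=\rho^*E$ and $K_W+\Delta_W=\mu^*(K_X+\Delta)$. Then $\Supp\Delta_W\cup\Supp G$ is a simple normal crossing divisor with finitely many components.

\smallskip\noindent\emph{Step 1. A sequence of thickenings.}
Let $V$ be the sum of the components of $\Delta_W$ with coefficient 1 which are not in $G$. No stratum of $(W,V)$ is contained in $G$. Set
\[
\Delta_t=\Delta_W-V+tG,\qquad H_t=-tE-\nu^*(K_X+\Delta).
\]
Let $t_0=0$, and let $G_0$ be the sum of the components of $G$ with coefficient 1 in $\Delta_0$. Let $t_1<t_2<\cdots$ be the positive numbers $t$ for which some component of $G$ has integral coefficient in $\Delta_t$, and let $G_j$ be the sum of those components for $t=t_j$. Put $M_j=-\lfloor\Delta_{t_j}\rfloor$ for $j\geq0$, and $M_{-1}=M_0+G_0$. Then for all $j\geq0$,
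\begin{equation}\label{e-M}
M_{j-1}=M_j+G_j,\qquad M_j\sim_\Q K_W+V+\{\Delta_{t_j}\}+\rho^*H_{t_j}.
\end{equation}
Since $(X,\Delta)$ is log canonical, $M_{-1}$ is effective and $\mu$-exceptional. So the sheaves $\JJ_j=\mu_*\OO_W(M_j)$ are decreasing ideals with $\JJ_{-1}=\OO_X$. They define subspaces $\emptyset=Y_{-1}\subset Y_0\subset Y_1\subset\cdots$ supported in $S$.

\begin{claim}\label{c-lift}
For $j\geq0$ we have $\JJ_{j-1}/\JJ_j=\GG_j:=\mu_*\OO_{G_j}(M_{j-1})$. The restriction map $H^0(\OO_{Y_j})\to H^0(\OO_{Y_{j-1}})$ is surjective.
\end{claim}

\begin{proof}
Consider the sequence $0\to\OO_W(M_j)\to\OO_W(M_{j-1})\to\OO_{G_j}(M_{j-1})\to0$. By \eqref{e-M} and Theorem \ref{t-van}(1), the sheaf $R^1\mu_*\OO_W(M_0)$ has no nonzero section supported in $S$. So the sequence stays exact under $\mu_*$ when $j=0$. In this case the second assertion is empty.

Let $j\geq1$. For the same reason, the sequence stays exact under $\rho_*$. Since $H_{t_j}$ is $\nu$-ample, $R^1\nu_*\rho_*\OO_W(M_j)=0$ by Theorem \ref{t-van}(2). This proves the first assertion.

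By adjunction,
\[
M_{j-1}|_{G_j}\sim_\Q K_{G_j}+(V+\{\Delta_{t_j}\})|_{G_j}+\rho^*H_{t_j}|_{G_j}.
\]
Let $G_j\to G_j'\to X'$ be the Stein factorization. The map $G'_j\to T$ is holomorphic. The pull-back of $H_{t_j}$ to $G'_j$ is ample over $T$, being the sum of an ample class and a nef class on each fiber. Theorem \ref{t-van}(2) and Cartan's Theorem B give $H^1(X',\rho_*\OO_{G_j}(M_{j-1}))=0$. This group contains $H^1(X,\GG_j)$ by the Leray spectral sequence, and the second assertion follows.
\end{proof}

\noindent\emph{Step 2. Functions on the thickenings.}
Call a connected component of a fiber of $Y_j\to T$ a \emph{piece} of $Y_j$. A holomorphic function on $Y_j$ has a constant value on each piece.

\begin{claim}\label{c-sep}
Holomorphic functions on $Y_j$ separate the pieces of $Y_j$.
\end{claim}

\begin{proof}
We use induction on $j$, the case $j=-1$ being empty. Let $C\neq C'$ be pieces. If both meet $Y_{j-1}$, they contain distinct pieces of $Y_{j-1}$, and we lift a separating function by Claim \ref{c-lift}. So assume that $C\cap Y_{j-1}=\emptyset$.

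The sheaf $\mathcal F=\pi_*\GG_j=(\pi\mu)_*\OO_{G_j}(M_{j-1})$ is a coherent $\OO_T$-module. Its sections are functions on $Y_j$ which vanish on $Y_{j-1}$. For local sections $g$ of $\OO_T$ and $s$ of $\mathcal F$, their values satisfy
\begin{equation}\label{e-val}
(g\cdot s)(y)=g(\pi(y))\,s(y),\qquad y\in Y_j.
\end{equation}
Indeed, both sides vanish if $y\in Y_{j-1}$. Otherwise $M_{j-1}\geq0$ near $\mu^{-1}(y)$, and some component $D$ of $G_j$ meeting $\mu^{-1}(y)$ has coefficient $0$ in $M_{j-1}$. The restriction of $s$ to $D$ is then the pull-back of the function $s$, and \eqref{e-val} follows.

Near $C$ we have $\GG_j=\OO_{Y_j}$. Let $e\in\mathcal F_{\pi(C)}$ be the germ which is $1$ near $C$ and $0$ near the other pieces over $\pi(C)$. Since $T$ is Stein, there is an $s\in H^0(T,\mathcal F)$ with $s\equiv e$ modulo $\mathfrak m_{\pi(C)}$, and with $s\equiv0$ modulo $\mathfrak m_{\pi(C')}$ if $\pi(C')\neq\pi(C)$. By \eqref{e-val}, the function $s$ is $1$ on $C$ and $0$ on $C'$.
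\end{proof}

\noindent\emph{Step 3. The contraction.}
Fix $k>0$. For $j\gg0$ the support of $Y_j$ is $S$, and $\nu$ maps the scheme $kE$ to $Y_j$. By Claim \ref{c-sep}, there is a morphism $\Phi:Y_j\to\CC^n$ whose zero set near $F$ is $F$. After shrinking, $\Phi$ is proper over a ball. The connected components of its fibers are pieces, again by Claim \ref{c-sep}. Taking the Stein factorization of $\Phi\nu$, we obtain a proper surjective morphism $a_k:kE\to A_k'$ whose fibers are the preimages of the pieces.

By Serre vanishing, after shrinking again there is a $k$ such that $R^1a_{1*}\OO_E(-mE)=0$ for all $m\geq k$. Put $A=kE$. For $n>0$, the sheaf $\OO_A(-nA)$ has a finite filtration with quotients $\OO_E(-mE)$, where $m\geq k$. Near $\nu^{-1}(F)$ the maps $a_1$ and $a_k$ agree as continuous maps. Hence $R^1a_{k*}\OO_A(-nA)=0$.

Theorem \ref{t-fujiki} extends $a_k$ to a contraction $X'\to Z$, and we may take $Z$ normal. This contraction is constant on the fibers of $\nu$, so it descends to the required morphism $p:X\to Z$.
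\end{proof}

\begin{remark}
In the situation of \cite[Theorem 1.1]{DH23}, the morphism $p$ is projective and $R^1p_*\OO_X(-S)=0$ by Kawamata--Viehweg vanishing. So $T\to Z$ is a closed embedding and $p|_S=\pi$, as in that theorem.
\end{remark}

\section{Flips and divisorial contractions in dimension 3}\label{s-steps}

Throughout this section $(X,B)$ is a $\Q$-factorial klt 3-fold pair, with a decomposition
\[
L:=K_X+B=N+P,\qquad N\geq0,\qquad P\ \text{movable}.
\]
If $L$ is pseudo-effective, we may take $N=N(L)$. By Lemma \ref{l-mov}(1), the decomposition passes to the output of each step of the program. We write $\cS$ for the set of uniruled components of $N$.

We use adjunction on the components of $N$ as in \cite[\S4]{HP16}. For such a component $S$, put $c=(1-\mult_SB)/\mult_SN>0$. Then $S$ has coefficient 1 in $B+cN$, so
\begin{equation}\label{e-adj}
(1+c)L|_{\tilde S}=K_{\tilde S}+G+cP|_{\tilde S},
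\end{equation}
where $G\geq0$ and $P|_{\tilde S}$ is pseudo-effective. If $S$ has at least two branches along a curve, then every curve of $\tilde S$ dominating it has coefficient $\geq1$ in $G$, by inversion of adjunction for surfaces; see \cite[\S4.1]{Kol13}.

\begin{lemma}\label{l-ruled}
Let $S$ be a component of $N$, and $\Gamma$ an effective nef divisor on $\tilde S$ with $L\cdot\Gamma<0$. Then $S$ is uniruled. If $\Gamma^2=0$, then $\Gamma$ is a combination of fibers of a morphism $\tilde S\to T_0$ onto a smooth curve with general fiber $\PP^1$.
\end{lemma}

\begin{proof}
By \eqref{e-adj} we have $K_{\tilde S}\cdot\Gamma<0$. If $\Gamma^2>0$, then $\tilde S$ is projective with $\kappa=-\infty$. If $\Gamma^2=0$, then $h^0(m\Gamma)\to\infty$ by Riemann--Roch. The moving part $M$ of $|m\Gamma|$ satisfies $M^2=M\cdot\Gamma=0$, so it defines a fibration for which $\Gamma$ is vertical. By Zariski's lemma $\Gamma$ is a combination of fibers, and so $K_{\tilde S}$ is negative on the general fiber.
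\end{proof}

\subsection{Flipping contractions}

\begin{proposition}\label{p-small}
Let $\Gamma\subset X$ be a finite union of numerically proportional $L$-negative curves. Assume that, for every $S\in\cS$ containing $\Gamma$, the curves of $\tilde S$ which map into $\Gamma$ are negative definite. Then $\Gamma$ is the exceptional locus of a flipping contraction.
\end{proposition}

\begin{proof}
It suffices to contract $\Gamma$ in a neighborhood. Either $P$ or a component $S$ of $N$ is negative on all the curves of $\Gamma$.

\smallskip\noindent\emph{Case 1. $P$ is negative on $\Gamma$.}
Near $\Gamma$, the class $-P$ has a smooth metric with positive curvature \cite[Proposition 3.3]{DP04}. Since $P$ is movable, we get a strictly psh function $\varphi$ near $\Gamma$ such that $e^\varphi$ is continuous and $\{\varphi=-\infty\}$ is an analytic set of dimension 1. By the maximum principle this set contains $\Gamma$. Near $\Gamma$ it is $\Gamma\cup\Sigma$, where $\Sigma$ is a union of germs at finitely many points $x_i\in\Gamma$.

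Choose small disjoint balls $B_i\ni x_i$. Near $\overline B_i$ put $\psi_i=\log\sum_k|g_{ik}|^2+|z|^2$, where the $g_{ik}$ are local equations of $\Gamma$. Choose a compact neighborhood $K$ of $\Gamma$ with $K\cap\Sigma\subset\bigcup B_i$, and then $m$ such that $\psi_i>-m+1$ on $\partial K\cap\overline B_i$. After adding a large constant to $\varphi$, we have
\[
\varphi>-m+1\ \text{ on }\ \partial K\setminus\textstyle\bigcup B_i,\qquad
\varphi>\psi_i\ \text{ on }\ K\cap\partial B_i\cap\{\psi_i\geq-m-1\}.
\]
Let $u=\max\{\varphi,\psi_i,-m-1\}$ on $B_i$, and $u=\max\{\varphi,-m-1\}$ elsewhere. This function is continuous and psh. It is strictly psh where $u>-m-1$, and it exceeds $-m+1$ on $\partial K$. So $\{u<-m\}$ is a strongly pseudoconvex neighborhood of $\Gamma$, and it is holomorphically convex \cite{Nar62}. Its compact irreducible subsets of positive dimension lie in $\{\varphi=-\infty\}$, hence in $\Gamma$. The Remmert reduction is the required contraction.

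\smallskip\noindent\emph{Case 2. $S$ is negative on $\Gamma$.}
Then $\Gamma\subset S$, and the curves of $\tilde S$ mapping into $\Gamma$ are negative definite. If $S\in\cS$, this is our assumption. Otherwise it follows from (S2) and Lemma \ref{l-ruled}, since a nonzero effective nef divisor cannot be exceptional over $S$. By \cite{Gra62}, the preimage of $\Gamma$ in $S^\nu$ contracts to a finite set $Q$ in a normal surface $\bar S$.

Let $D\subset S$ be the union of $\Gamma$ and the non-normal locus, and $\bar D\subset\bar S$ the image of its preimage. Near $\Gamma$, choose a holomorphic function on $D$ which vanishes exactly on $\Gamma$. It induces a continuous weakly holomorphic function on the germ $(\bar D,Q)$ which vanishes on $Q$. A power of it is holomorphic, and so extends to $(\bar S,Q)$.

This extension and the equations of $\bar D$ define a finite map $(\bar S,Q)\to(\CC^n,0)$. Its pull-back to $S^\nu$ descends to a continuous map $\pi$ on a neighborhood of $\Gamma$ in $S$. After shrinking, $\pi$ is proper over a ball, $\pi^{-1}(0)=\Gamma$, and all other fibers are finite. Theorem \ref{t-ext} now contracts $\Gamma$.
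\end{proof}

\begin{proof}[Proof of Theorem \ref{t-flip}]
If Proposition \ref{p-small} does not apply to $C$, then $C\subset S$ for some $S\in\cS$, and by (S2) the preimage of $C$ in $\tilde S$ supports a nonzero effective nef divisor. This divisor is not exceptional over $S$, so it is $L$-negative. Thus $L|_{\tilde S}$ is not pseudo-effective.
\end{proof}

\subsection{Running the program}

\begin{definition}
Let $\mathcal T$ be a finite set of surfaces in a 3-fold, each with a projective resolution. A \emph{degree} on $\mathcal T$ is a real function $h$ on the curves contained in $\bigcup\mathcal T$, extended linearly, with the following property. For each $S\in\mathcal T$ there is a class $h_S\in N^1(\tilde S)_\R$ whose value on any curve of $\tilde S$ is the value of $h$ on its push-forward. We call $h$ a \emph{polarization} if it is positive on all curves and $h_S^2>0$ for all $S$.
\end{definition}

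The degrees form a finite-dimensional vector space, and every $\R$-line bundle defines one. Writing a nef and big class as ample plus effective, we obtain two facts. First, the polarizations form an open set. Second, if $\alpha$ is a degree with all $\alpha_S$ nef and big, and $\beta$ is a degree which is positive on the $\alpha$-trivial curves, then $\alpha+\epsilon\beta$ is a polarization for $0<\epsilon\ll1$.

\begin{theorem}\label{t-run}
If $\cS$ has a polarization, then there is a finite sequence of flips and divisorial contractions $X\dashrightarrow X'$ such that $K_{X'}+B'$ is non-negative on every curve.
\end{theorem}

\begin{proof}
Assume that there is an $L$-negative curve. We construct one step which preserves the hypothesis, and which can contract no divisor other than a component of $N$. The theorem then follows from Theorem \ref{t-term}.

Let $h$ be a very general polarization. If no $L$-negative curve lies in $\bigcup\cS$, then any one of them is contracted by Proposition \ref{p-small}. In this case we put $\alpha=h$ and go to Step 3. From now on, assume that there is an $L$-negative curve in $\bigcup\cS$.

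\smallskip\noindent\emph{Step 1. The choice of a ray.}
Let $S\in\cS$ and $\epsilon>0$. By \eqref{e-adj}, $(1+c)(L+\epsilon h_S)\equiv K_{\tilde S}+A+E$ with $A$ ample and $E$ effective. By Mori's cone theorem, $\NE(\tilde S)$ has only finitely many $(L+\epsilon h_S)$-negative extremal rays, and each is spanned by a curve. The same holds for the $h_S$-trivial extremal rays, since $h_S$ is big. Their curves are exceptional over $S$, hence $L$-trivial.

It follows that there is a smallest $t>0$ such that $\alpha=L+th$ is nef on $\tilde S$ for all $S\in\cS$. Moreover, each face $\alpha_S^\perp\cap\NE(\tilde S)$ is spanned by finitely many curves, and some curve in $\bigcup\cS$ is $\alpha$-trivial.

Any two $\alpha$-trivial curves $C,C'$ in $\bigcup\cS$ are $L$-negative and satisfy $(L\cdot C)\,h(C')=(L\cdot C')\,h(C)$. There are only countably many numerical classes of curves and $h$ is very general. So $C$ and $C'$ are proportional with respect to all degrees, and in particular with respect to all line bundles on $X$.

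\smallskip\noindent\emph{Step 2. The contraction.}
Suppose that every $\alpha_S$ is big. By the Hodge index theorem, the $\alpha$-trivial curves on each $\tilde S$ are finite in number and negative definite. Proposition \ref{p-small} contracts their images.

Suppose that $\alpha_S^2=0$ for some $S$. If $\alpha_S\not\equiv0$, then $\alpha_S$ lies in the face $\alpha_S^\perp\cap\NE(\tilde S)$, so the curves spanning this face are not negative definite. By (S2) and the Hodge index theorem, $\alpha_S$ is proportional to an effective nef divisor $\Gamma$, and $L\cdot\Gamma=-t\,h_S\cdot\Gamma<0$. By Lemma \ref{l-ruled}, $\alpha_S$ is a positive multiple of the general fiber $F\cong\PP^1$ of a morphism $\tilde S\to T_0$. If $\alpha_S\equiv0$, we let $F$ be an ample curve on $\tilde S$.

In both cases $F$ is nef, $\alpha$-trivial and $L$-negative. The class $P$ and the components of $N$ other than $S$ are non-negative on $F$, so $S\cdot F<0$. Hence every $\alpha$-trivial curve in $\bigcup\cS$ is $S$-negative and lies in $S$.

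If $\alpha_S\equiv0$, then $-S|_{\tilde S}$ and $-L|_{\tilde S}$ are positive multiples of $h_S$. So $-S|_S$ and $-L|_S$ are ample by the Nakai--Moishezon criterion, and Theorem \ref{t-ext} contracts $S$ to a point.

If $\alpha_S\not\equiv0$, the ruling factors through $S^\nu$, and we must descend it to $S$. Call a curve of $S^\nu$ \emph{glued} if $S$ has at least two branches along its image. Two curves of $S^\nu$ with the same image in $S$ are both horizontal or both vertical, according to the value of $\alpha$ on that image. By \eqref{e-adj} we have $G\cdot F<2$. So there is at most one glued horizontal curve $D$, and it is a section.

If $D$ exists, let $T_1$ be its image in $S$, and consider the map $S^\nu\to T_0\cong D\to T_1$. Otherwise put $T_1=T_0$. In either case, the image of $S^\nu\times_SS^\nu$ in $T_1\times T_1$ lies in the union of the diagonal and a finite set. Identifying finitely many points of $T_1$, we get a curve $T$ and a continuous map $\pi:S\to T$ which is holomorphic on $S^\nu$. It contracts exactly the $\alpha$-trivial curves. Theorem \ref{t-ext} gives a divisorial contraction.

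\smallskip\noindent\emph{Step 3. The new polarization.}
Let $f:X\to Z$ be the contraction that we have constructed. In every case, a curve in $\bigcup\cS$ is contracted if and only if it is $\alpha$-trivial. Also, $\alpha_S$ is nef and big for every $S\in\cS$ which is not contracted.

For a curve $C'\subset f(\bigcup\cS)$ put $\alpha_Z(C')=\alpha(C)/\deg(C/C')$, where $C\subset\bigcup\cS$ is a curve mapping onto $C'$. The curve $C$ is unique unless $C'$ is the image of a contracted surface $S$. In that case the value does not depend on $C$, because $\alpha_S$ is a multiple of the fiber class. So $\alpha_Z$ is a polarization on the images of the surfaces of $\cS$ which are not contracted.

This settles the divisorial case. If $g:X^+\to Z$ is the flip, then $K_{X^+}+B^+$ is positive on the curves contracted by $g$. So $\alpha_Z\circ g_*+\epsilon(K_{X^+}+B^+)$ is a polarization on the strict transforms for $0<\epsilon\ll1$.
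\end{proof}

\section{Minimal models}\label{s-mm}

Let $(X,B)$ be a klt 3-fold pair with $L=K_X+B$ pseudo-effective. Let $\mu:W\to X$ be a resolution on which the strict transform of $B$ and the exceptional divisors have simple normal crossings. Let $B_W$ be the strict transform of $B$ plus $(1-\epsilon)$ times the sum of the exceptional divisors, with $\epsilon>0$ small and rational. Then $(W,B_W)$ is klt and
\[
L_W:=K_W+B_W=\mu^*L+E,
\]
where $E\geq0$ is exceptional and contains every exceptional divisor. By Lemma \ref{l-mov}(2), the components of $N(L_W)$ are the exceptional divisors and the strict transforms of the components of $N(L)$.

\subsection{Polarizing the negative part}

\begin{proposition}\label{p-pol}
If $X$ dominates a compact surface, then $W$ can be chosen so that the uniruled components of $N(L_W)$ have a polarization.
\end{proposition}

\begin{proof}
Choose a resolution $X_0\to X$ with a morphism $f:X_0\to Y$ onto a smooth compact surface, with connected fibers. For a curve $C$ on a model over $Y$, let $\deg_Y(C)$ be the degree of $C\to f(C)$, or $0$ if $f(C)$ is a point. This is a degree on any finite set of projective surfaces which do not dominate $Y$. Suppose that $h$ is a degree on such a set and that each $h_S$ is ample over $Y$. Then $h+\lambda\deg_Y$ is a polarization for $\lambda\gg0$.

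Assume that some line bundle on $X_0$ has nonzero degree on the general fiber of $f$. Then $X_0$ is bimeromorphic to a space which is projective over $Y$, so we may choose $W$ projective over $Y$. If $Y$ is projective, so is $W$, and we are done. Otherwise no uniruled surface dominates $Y$, and we take for $h$ a relatively ample line bundle.

We may therefore assume that the general fiber is an elliptic curve and that no divisor dominates $Y$. By flattening, after blowing up $Y$ we find a normal model $X_1\to X$ such that all fibers of $X_1\to Y$ have dimension 1. Blowing up $Y$ further, we find a simple normal crossing divisor $\Lambda\subset Y$ with the following property. Over $Y\setminus\Lambda$, the map $X_1\to Y$ is smooth, and $X_1\to X$ is an open embedding whose image misses $B$ and $N(L)$.

Let $W\to X_1$ be a projective resolution, isomorphic over $Y\setminus\Lambda$, such that $f^{-1}(\Lambda)$ has simple normal crossings, where now $f:W\to Y$. Each fiber of $X_1\to Y$ has a neighborhood with a relatively ample divisor, made of germs transversal to its components. So $f$ is projective locally over $Y$. We call a prime divisor on $W$ \emph{$f$-exceptional} if its image is a point. Such a divisor is projective, and it is exceptional over $X$.

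Let $\cS$ consist of the uniruled components of $N(L_W)$ and all the $f$-exceptional divisors. These are components of $f^{-1}(\Lambda)$.

\smallskip\noindent\emph{Step 1. There is a negative definite set $\Lambda^-$ of components of $\Lambda$ such that, over a general point of any other component of $\Lambda$, the dual graph of the fiber of $N(L_W)$ is a forest.}

The sheaf $f_*\OO_W(mL_W)$ has rank one for divisible $m$. Hence $L_W\sim_\Q f^*L_Y+D$, with $L_Y$ a $\Q$-line bundle and $D$ a vertical divisor. Following \cite{FM00}, we normalize $L_Y$ as follows: over a general point of each curve of $Y$, the divisor $D$ is effective and does not contain the whole fiber. Write $D=D^+-D^-$. Then $D^-$ is $f$-exceptional.

A semipositive singular metric on $L_W$ induces a metric on $f^*L_Y$ outside $\Supp D$. Its weights are constant on the general fibers, so it descends to a Zariski open subset of $Y$. By our normalization, the descended weights are bounded above near the general points of every curve. They therefore extend, and $L_Y$ is pseudo-effective. By Lemma \ref{l-mov}(2) and (S1),
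\[
N(L_W)\leq N(L_W+D^-)\leq f^*N(L_Y)+D^+.
\]

Let $\Lambda^-$ consist of the components of $\Lambda$ which lie in $N(L_Y)$. It is negative definite by (S3). Take a general disc transversal to another component of $\Lambda$, and let $\Sigma$ be its preimage in $W$. Then $(\Sigma,B_W|_\Sigma)$ is a klt surface pair with log canonical class $D^+|_\Sigma$. By Zariski's lemma, the minimal model program over the disc contracts all of $D^+|_\Sigma$. The resulting singularities are klt, hence rational. So the dual graph of $D^+|_\Sigma$ is a forest, which proves Step 1.

\smallskip\noindent\emph{Step 2. Local line bundles.}
Choose a finite set $Y_0\subset\Lambda$ which meets every component and contains the singular points, such that every stratum of $f^{-1}(\Lambda)$ is smooth over $\Lambda\setminus Y_0$. Let $S$ be a component of $f^{-1}(\Lambda)$ which is not $f$-exceptional. We write $F_S$ for a general fiber of the Stein factorization of $S\to f(S)$. We write $F_z$ for the scheme-theoretic fibers of that factorization which lie over $Y_0$, and call them the \emph{special fibers} of $S$.

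Fix rational numbers $d_S>0$ such that, if each $F_S$ is given degree $d_S$, then the whole fiber over a general point of each component of $\Lambda$ has degree 1, counted with multiplicities.

Near $f^{-1}(y)$, for $y\in Y_0$, there is a $\Q$-line bundle $H_y$ with $H_y\cdot F_S=d_S$ for all nearby curves $F_S$. To see this, start with a relatively ample class of degree 1 on the smooth fibers. Over each local branch of $\Lambda$, Zariski's lemma gives a combination of fiber components which corrects the degrees. We may take it to be invariant under monodromy, so that it comes from a divisor over that branch. It follows that $H_y\cdot F_z=d_S$ for every special fiber of $S$ over $y$.

\smallskip\noindent\emph{Step 3. There is a rational function $h$ on the curves in $\bigcup\cS\cup f^{-1}(Y_0)$ which is a degree on $\cS$ and satisfies $h(F_z)=d_S$ for every special fiber $F_z$ of every $S$.}

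This is a system of linear equations. There is one unknown $h_S$ for each component $S$ of $f^{-1}(\Lambda)$. It is a class in $N^1(S)_\Q$ if $S\in\cS$, and otherwise a function on the components of the special fibers of $S$. The equations are $h_S(F_z)=d_S$, together with $h_S(C)=h_{S'}(C)$ for each double curve $C\subset S\cap S'$ on which both sides are defined.

A linear relation among the left-hand sides consists of numbers $n_z$ and $x_{S,C}=-x_{S',C}$ such that, for every $S$,
\[
\xi_S:=\sum_Cx_{S,C}\,C\ \equiv\ \sum_{F_z\subset S}n_zF_z .
\]
Here $\equiv$ means numerical equivalence on $S$ if $S\in\cS$, and equality otherwise. The right-hand side is zero if $S$ is $f$-exceptional, and we put $x_{S,C}=0$ for double curves which carry no equation. To solve the system we must show that
\begin{equation}\label{e-goal}
\sum_Sd_S\sum_{F_z\subset S}n_z=0 .
\end{equation}
Note that $\xi_S^2=0$, and that $\xi_S$ is orthogonal to every curve of $S$ contracted by $f$.

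We first show that $x_{S,C}=0$ whenever $C$ dominates a curve of $Y$. Such a double curve carries an equation only if it joins two members of $\cS$. The equalities $\xi_S\cdot F_S=0$ say that $x$ is a flow without sources on the dual graph of the fiber of $\bigcup\cS$ over a general point of $f(C)$. If $f(C)\notin\Lambda^-$, this graph is a forest by Step 1, and so $x_{S,C}=0$.

Choose an effective divisor $G$ with support $\Lambda$ which is negative on every curve of $\Lambda^-$, and write $f^*G=\sum e_SS$. All the $e_S$ are positive. The self-intersection on $S$ of a double curve $C\subset S\cap S'$ is $S'\cdot C$. Expanding $\xi_S^2$ therefore gives the following weighted form of the triple point formula:
\[
0=\sum_S\frac{\xi_S^2}{e_S}
=\sum_{C\subset S\cap S'}\frac{x_{S,C}^2}{e_Se_{S'}}\,(f^*G\cdot C)
-\sum_q\frac{(e_3x_{12}+e_1x_{23}+e_2x_{31})^2}{e_1e_2e_3}.
\]
The last sum is over the triple points $q\in S_1\cap S_2\cap S_3$, and $x_{ij}$ is the coefficient in $\xi_{S_i}$ of the component of $S_i\cap S_j$ through $q$. In the sum over $C$, the curves contracted by $f$ and those over $\Lambda\setminus\Lambda^-$ contribute zero. For the remaining curves $f^*G\cdot C<0$. Hence $x_{S,C}=0$ for these as well.

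So each $\xi_S$ is supported over $Y_0$. If $S$ is not $f$-exceptional, Zariski's lemma gives $\xi_S=\sum n'_zF_z$ as divisors, and $\sum n_z'=\sum n_z$. For each $y\in Y_0$, the parts of the $\xi_S$ lying over $y$ add up to the zero cycle on $W$, by the antisymmetry of $x$. Intersect this cycle with $H_y$. The $f$-exceptional divisors contribute zero, and each $F_z$ contributes $n'_zd_S$. Summing over $y$ gives \eqref{e-goal}.

\smallskip\noindent\emph{Step 4. Positivity.}
Let $y\in Y_0$. The 2-dimensional components of $f^{-1}(y)$ belong to $\cS$. By the Mayer--Vietoris sequence, the values of $h$ on the curves of $f^{-1}(y)$ come from a class in $H^2(f^{-1}(y),\Q)$.

The map $f$ is locally projective and smooth outside a normal crossing divisor. So the sheaves $R^if_*\omega_W$ are locally free \cite[Theorem V]{Tak95}, and duality gives $R^2f_*\OO_W=0$. By the exponential sequence, our class is that of a $\Q$-line bundle $H'_y$ over a neighborhood $U_y$ of $y$.

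This bundle has degree $d_S$ on the nearby curves $F_S$, and hence degree 1 on the smooth fibers. So it is ample over $U_y\setminus\{y\}$. The same is true of $H_y'-A_y$, where $A_y$ is a small relatively ample $\Q$-line bundle. After shrinking $U_y$, the relative base ideal of a divisible multiple of $H'_y-A_y$ is therefore supported in $f^{-1}(y)$.

Let $\rho:W'\to W$ be a projective log resolution of these ideals and of $f^{-1}(\Lambda)$, with centers over $Y_0$. Subtracting the fixed divisors and a small $\rho$-exceptional divisor, we get a $\Q$-divisor $E'$ over $Y_0$ such that every $\rho^*H'_y-E'$ is ample over $U_y$.

Let $\cS'$ consist of the strict transforms of the members of $\cS$ and the $\rho$-exceptional divisors. It contains the uniruled components of $N(L_{W'})$. The function $h'(C)=h(\rho_*C)-E'\cdot C$ is a degree on $\cS'$ which is ample over $Y$ on each member. So $h'+\lambda\deg_Y$ is a polarization for $\lambda\gg0$.
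\end{proof}

\subsection{Existence and nefness}

\begin{proof}[Proof of Theorem \ref{t-mm}]
Take $W$ as in Proposition \ref{p-pol}, and apply Theorem \ref{t-run} to $(W,B_W)$. We obtain $W\dashrightarrow X'$ with $L'=K_{X'}+B'$ non-negative on all curves. Let $r:V\to W$ and $q:V\to X'$ be a common resolution, and put $p=\mu r$. Then
\[
p^*L+r^*E=q^*L'+F,
\]
where $F\geq0$ is $q$-exceptional and contains every divisor contracted by $W\dashrightarrow X'$. The divisor $r^*E-F$ is $p$-nef, and $p_*(F-r^*E)\geq0$. So $F\geq r^*E$ by the negativity lemma.

Thus every $\mu$-exceptional divisor is contracted, and $X\dashrightarrow X'$ extracts no divisor. A contracted divisor of $X$ has positive coefficient in $F-r^*E=p^*L-q^*L'$, so its discrepancy increases strictly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-nef}]
Let $\phi:X\dashrightarrow X'$ be a numerical minimal model, and put $L'=K_{X'}+B'$. Take a common resolution $p:V\to X$, $q:V\to X'$, with $q$ projective, on which the exceptional divisors and the strict transforms of the components of $N(L)$ are smooth. By the negativity lemma, $p^*L=q^*L'+F$ with $F\geq0$ and $q$-exceptional. The $q$-exceptional divisors are projective, since they are projective over curves or points.

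If $L'$ is nef, then $N(p^*L)\leq F$. So no component of $N(L)$ is of class VII.

Conversely, assume that no component is of class VII. By Lemma \ref{l-mov}(1), $L'=N'+P'$ with $N'=\phi_*N(L)$ and $P'$ movable. In particular the non-nef locus of $q^*L'$ lies in the union of the $q$-exceptional divisors, the strict transform of $N'$, and countably many curves and points. This class is pseudo-effective, being the pull-back of the push-forward of $p^*L$, and it is non-negative on all curves. By P\u{a}un's criterion, it remains to show that it is nef on each of these divisors $S$.

This is clear if $S$ is projective. Otherwise $S$ comes from a component of $N'$ and $\kappa(S)\geq0$. Then $q^*L'|_S$ is pseudo-effective by \eqref{e-adj}, and so it is nef by (S1).
\end{proof}

\subsection{Examples}

\begin{example}\label{e-hopf}
Let $Y$ be the blow-up of an abelian surface at a point, with exceptional curve $\Gamma$. Let $M$ be a line bundle of degree 1 on $\Gamma$. Let $f:X\to Y$ be the quotient of the complement of the zero section of $M$ by multiplication by $2$. Then $K_X=f^*K_Y=S$, where $S=f^{-1}(\Gamma)$ is a Hopf surface.

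The only curves in $S$ are fibers of $f$, so $K_X$ is non-negative on every curve of $X$. But $K_X|_S$ is the negative of a fiber, which is not pseudo-effective. Thus $X$ is its own numerical minimal model and $K_X$ is not nef. By Theorem \ref{t-nef}, $X$ has no minimal model.
\end{example}

\begin{example}\label{e-four}
Let $Z\to\PP^1$ be the twistor space of a Ricci-flat K3 surface. Recall that $K_{Z/\PP^1}$ is the pull-back of $\OO(-2)$, and that a very general fiber $M$ contains no curve. Also, $Z$ is covered by sections on which $T_Z$ is ample. In particular $Z$ is not Moishezon and has no nonzero holomorphic 2-form.

Let $Y\to\PP^1$ be the resolution of a general pencil of hyperplane sections of a smooth sextic surface, with exceptional curves $\Gamma_1,\dots,\Gamma_6$. The smooth 4-fold $X=Y\times_{\PP^1}Z$ has $K_X=3\sum S_i$, where $S_i\cong Z$ lies over $\Gamma_i$. The twistor lines in $S_1$ have $K_X$-degree $-3$.

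Suppose that $X\dashrightarrow X'$ is a numerical minimal model. On a common resolution $p^*K_X-q^*K_{X'}$ is effective and $q$-exceptional, and we may take $q$ projective. Since $S_1$ is covered by $K_X$-negative curves, it must be contracted. So some model of $Z$ is projective over a variety $T$ with $\dim T\leq2$.

If $\dim T\leq1$, then $Z$ is Moishezon, which is false. If $\dim T=2$, then $M$ dominates $T$, because $M$ contains no curve. A resolution of $T$ is then a non-algebraic K\"ahler surface, so it has a nonzero holomorphic 2-form. This form pulls back to $Z$, a contradiction. Hence $X$ has no numerical minimal model, although $K_X$ is effective and $X$ maps onto a projective surface.
\end{example}

\end{document}
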